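\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{A short proof of the Bochner-Weitzenb\"ock formulas for gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
Y.~Homma gave the Bochner-Weitzenb\"ock formulas for gradients on a Riemannian manifold in closed form. We derive them, without induction or recursion, from one relation for the symbol of a single gradient. This relation holds because a gradient and its adjoint have opposite translated conformal weights. A comparison of degrees in the resulting formulas shows that there are no others, and recovers T.~Branson's count of them.
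\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}
The square of the Dirac operator differs from the connection Laplacian by a quarter of the scalar curvature. Many vanishing theorems and eigenvalue estimates rest on identities of this kind. Their natural setting is the class of \textit{gradients}, or \textit{Stein-Weiss operators} \cite{F}, \cite{StW}, to which the Dirac operator, the twistor operator and the exterior derivative all belong.

Fix an oriented Riemannian manifold $M$ of dimension $n\ge 3$, and the bundle $\mathbf{S}_{\rho}$ associated with an irreducible representation $V_{\rho}$ of $SO(n)$, or of $Spin(n)$ if $M$ is spin. The module $V_{\rho}\otimes\C^n$ has $N$ irreducible summands $V_{\lambda}$, and the gradients $D^{\rho}_{\lambda}$ are the corresponding components of the covariant derivative. A \textit{Bochner-Weitzenb\"ock formula} is an identity
\begin{equation}
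\sum_{\lambda} b_{\lambda}(D^{\rho}_{\lambda})^{\ast}D^{\rho}_{\lambda}=\text{a bundle endomorphism},\qquad b_{\lambda}\in\R. \label{eqn:1-1}
\end{equation}
T.~Branson \cite{Br} proved by harmonic analysis on spheres that the possible vectors $(b_{\lambda})$ form a space of dimension $[N/2]$. Y.~Homma \cite[Theorem 7.1 and Corollary 7.2]{H} found both sides of \eqref{eqn:1-1} explicitly. He obtains the formulas by solving a recursion in the enveloping algebra, shows that $[N/2]$ of them are independent, and then appeals to Branson's theorem to see that none is missing.

Two other algebraic treatments are close to ours. D.~Calderbank, P.~Gauduchon and M.~Herzlich \cite[Section 4]{CGH} construct alternately symmetric and skew polynomials in the conformal weight operator. They do so by computing traces and checking the hypotheses of an inductive theorem of T.~Diemer and G.~Weingart. U.~Semmelmann and G.~Weingart \cite{SeW} identify the formulas \eqref{eqn:1-1} with the $(-1)$-eigenvectors of an involution, the twist, and build an eigenbasis by a recursion. Their method also covers special holonomy, which we do not consider.

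In this paper we prove Homma's theorem, including completeness and the number $[N/2]$, in three short steps. Let $\Pi_{\lambda}$ be the projection onto $V_{\lambda}$, let $B=\sum\hat{w}_{\lambda}\Pi_{\lambda}$ be the translated conformal weight operator, and write $F\mapsto F^t$ for the twist.
\begin{enumerate}
\item One commutation gives $\Pi_{\lambda}^t(\hat{w}_{\lambda}+B)=d_{\lambda}-\Pi_{\lambda}$, where $d_{\lambda}$ is a scalar.
\item Since $\hat{w}_{\lambda}+B$ divides $\hat{w}_{\lambda}^{2q}-B^{2q}$, we may multiply by the quotient and sum over $\lambda$. The result is Homma's formula, already in closed form.
\item By that formula, the symmetric and skew parts of $1,B^2,B^4,\dots$ are polynomials in $B$ of degrees $0,1,2,\dots$. This gives completeness, independence and the count together.
\end{enumerate}
Thus no recursion has to be set up or solved, no trace has to be evaluated, and Branson's theorem is a consequence rather than an input.

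Several ingredients are borrowed. The twist criterion and the idea of an eigenbasis graded by degree come from \cite{CGH} and \cite{SeW}, and our treatment of the Pfaffian element condenses that of \cite{H}. The relation in the first step is not new as a statement. It is the version for one projection of the key relation in \cite[Lemma 3.3]{H}, and it describes the matrix of the twist, which is determined in \cite{SeW}. Similar relations underlie M.~Nazarov's orthogonal form for the Brauer algebra \cite{N}. What we add is its derivation from the conformal weight of the adjoint, and the second and third steps, which take the place of the recursions.

Section \ref{sec:2} fixes notation and lists the standard facts that we use. Section \ref{sec:3} contains the first two steps, and also recovers Homma's universal formula in the enveloping algebra. In Section \ref{sec:4} we pass from symbols to differential operators. The formulas (Theorem \ref{thm:5-1}) and their completeness (Theorem \ref{thm:5-2}) are proved in Section \ref{sec:5}. The last section gives two examples.

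\section{Representations and Casimir elements}\label{sec:2}
Our conventions are those of \cite{H}. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and define $e_{ij}=-e_{ji}$ in $\so(n)$ by $e_{ij}e_k=\delta_{ik}e_j-\delta_{jk}e_i$. Put $m=[n/2]$. Weights are written in the orthonormal basis $\mu_1,\dots,\mu_m$ dual to the elements $-\sqrt{-1}e_{2j-1,2j}$, and the half sum of positive roots $\delta$ has coordinates $\delta^i=n/2-i$. A weight $\rho\in\mathbb{Z}^m\cup(\mathbb{Z}+1/2)^m$ is dominant if $\rho^1\ge\dots\ge\rho^{m-1}\ge|\rho^m|$ and, for odd $n$, also $\rho^m\ge0$. The irreducible unitary representation with highest weight $\rho$ is $(\pi_{\rho},V_{\rho})$. In particular $V_{\mu_1}=\C^n$.

In the enveloping algebra we set
\[
c_2:=\sum_{i,j}e_{ij}e_{ji},\qquad \hat{e}_{ij}:=e_{ij}+\frac{n-1}{2}\delta_{ij}.
\]
We write $\hat{e}^q_{ij}$ for the entries of the $q$th power of the matrix $(\hat{e}_{ij})$, and put $\hat{c}_q:=\sum_i\hat{e}^q_{ii}$. Note that $\hat{c}_0=n$.

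Let $n=2m$. For a subset $I$ of $J=\{1,\dots,2m\}$ with an even number of elements, let $\Pf_I$ be the Pfaffian of $(e_{ab})_{a,b\in I}$, that is, the usual signed sum over the partitions of $I$ into pairs. The factors of each monomial have disjoint indices, so they commute. Define
\begin{gather*}
\pf=\pf_{ii}:=(\sqrt{-1})^{-m}\,\Pf_J,\\
\pf_{ij}=-\pf_{ji}:=(-1)^{i+j}(\sqrt{-1})^{-m}\,\Pf_{J\setminus\{i,j\}}\qquad(i<j).
\end{gather*}
These are the elements that \cite{H} writes as sums over permutations. An element $g$ of $O(2m)$ multiplies $\pf$ by $\det g$, so $\pf$ is central.

We use three standard facts; see \cite{F}, \cite{K}, \cite{Z}.
\begin{enumerate}
\item[(a)] $\pi_{\rho}(c_2)=2|\rho+\delta|^2-2|\delta|^2$. On $\C^n$ this is $2(n-1)$.
\item[(b)] $V_{\rho}\otimes\C^n=\oplus_{\lambda}V_{\lambda}$ is multiplicity free. The weights $\lambda$ are the dominant ones among the $\rho\pm\mu_i$, together with $\rho$ itself when $n$ is odd and $\rho^m>0$.
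\item[(c)] For $n=2m$, we have $\pi_{\rho}(\pf)=l^1\cdots l^m$, where $l=\rho+\delta$.
\end{enumerate}
We recall the reason for (c). By Harish-Chandra's theorem, $\pi_{\rho}(\pf)$ is a symmetric polynomial in $l$ with leading term $l^1\cdots l^m$. The reflection $e_n\mapsto-e_n$ shows that it is odd in $l^m$. So it is odd in every $l^i$, and has no lower terms.

The \textit{translated conformal weight} is
\begin{equation}
\hat{w}(\rho;\lambda):=\tfrac14\bigl(\pi_{\lambda}(c_2)-\pi_{\rho}(c_2)\bigr)=-\hat{w}(\lambda;\rho). \label{eqn:2-1}
\end{equation}
From now on $\rho$ is fixed, $\lambda$ runs over the $N$ weights in (b), and $\hat{w}_{\lambda}:=\hat{w}(\rho;\lambda)$. \textit{The exceptional case} is the one where $n=2m$ and $\rho^{m-1}>\rho^m=0$. There we put $\lambda_{\pm}:=\rho\pm\mu_m$.

\begin{lem}\label{lem:2-1}
The numbers $\hat{w}_{\lambda}$ are distinct, except that $\hat{w}_{\lambda_+}=\hat{w}_{\lambda_-}=1/2$ in the exceptional case. In that case $N$ is even.
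\end{lem}
\begin{proof}
By (a), $\hat{w}_{\rho\pm\mu_i}=1/2\pm l^i$ and $\hat{w}_{\rho}=0$. If $\lambda=\rho$ occurs, then every $l^i\ge1$, so no other $\hat{w}_{\lambda}$ vanishes. The numbers $\pm l^i$ are distinct unless $l^m=0$, that is, unless $n=2m$ and $\rho^m=0$. Then $\rho\pm\mu_m$ both occur if $\rho^{m-1}>0$, and neither occurs otherwise. In the exceptional case the four weights $\rho+\mu_1$, $\rho-\mu_{m-1}$, $\lambda_{\pm}$ occur. The remaining ones come in pairs $\rho-\mu_i$, $\rho+\mu_{i+1}$, one for each $i\le m-2$ with $\rho^i>\rho^{i+1}$.
\end{proof}

\section{Principal symbols of gradients}\label{sec:3}
We regard an endomorphism $F$ of $V_{\rho}\otimes\C^n$ as a matrix with entries in $\mathrm{End}(V_{\rho})$, by $F(\phi\otimes e_j)=\sum_iF_{ij}\phi\otimes e_i$. Its \textit{twist} $F^t$ is given by $(F^t)_{ij}:=F_{ji}$. We call $F$ \textit{symmetric} if $F^t=F$ and \textit{skew} if $F^t=-F$. If $F$ commutes with $\so(n)$, then so does $F^t$.

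Let $\Pi_{\lambda}$ be the orthogonal projection onto $V_{\lambda}$, and put
\begin{equation}
B=B_{\rho}:=\tfrac14\bigl((\pi_{\rho}\otimes\pi_{\mu_1})(c_2)-\pi_{\rho}(c_2)\otimes\id\bigr)=\sum_{\lambda}\hat{w}_{\lambda}\Pi_{\lambda}. \label{eqn:3-1}
\end{equation}
Expanding $c_2$ gives $B=\frac12\sum_{k,l}\pi_{\rho}(e_{kl})\otimes e_{lk}+\frac{n-1}{2}$. Applying this to $\phi\otimes e_j$, we find $B_{ij}=\pi_{\rho}(\hat{e}_{ij})$, and so $(B^q)_{ij}=\pi_{\rho}(\hat{e}^q_{ij})$.

For a given $\lambda$, the \textit{Clifford homomorphisms} $p_i:V_{\rho}\to V_{\lambda}$ are defined by $p_i\phi:=\Pi_{\lambda}(\phi\otimes e_i)$. Then $(\Pi_{\lambda})_{ij}=p_i^{\ast}p_j$. By Schur's lemma $d_{\lambda}:=\sum_kp_k^{\ast}p_k$ is a scalar, and it is positive. Summing the diagonal entries of $B^q=\sum\hat{w}_{\lambda}^q\Pi_{\lambda}$, we get
\begin{equation}
\pi_{\rho}(\hat{c}_q)=\sum_{\lambda}d_{\lambda}\hat{w}_{\lambda}^q. \label{eqn:3-2}
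\end{equation}

\begin{lem}\label{lem:3-1}
For every $\lambda$,
\begin{equation}
\Pi_{\lambda}^t\,(\hat{w}_{\lambda}+B)=d_{\lambda}-\Pi_{\lambda}. \label{eqn:3-3}
\end{equation}
\end{lem}
\begin{proof}
The equivariance of $\Pi_{\lambda}$ means that
\[
\pi_{\lambda}(e_{kj})p_i-p_i\pi_{\rho}(e_{kj})=\delta_{ki}p_j-\delta_{ij}p_k.
\]
Taking adjoints, we see that the $p_i^{\ast}$ obey the same rule with $\rho$ and $\lambda$ exchanged. So $x(\psi\otimes e_k):=p_k^{\ast}\psi$ defines a module homomorphism $x:V_{\lambda}\otimes\C^n\to V_{\rho}$. As $x$ intertwines $c_2$, we have $xB_{\lambda}=\hat{w}(\lambda;\rho)x=-\hat{w}_{\lambda}x$ by \eqref{eqn:3-1} and \eqref{eqn:2-1}. In entries, $\sum_kp_k^{\ast}\pi_{\lambda}(\hat{e}_{kj})=-\hat{w}_{\lambda}p_j^{\ast}$. Therefore
\begin{align*}
(\Pi_{\lambda}^tB)_{ij}=\sum_kp_k^{\ast}p_i\,\pi_{\rho}(\hat{e}_{kj})
&=\sum_kp_k^{\ast}\bigl(\pi_{\lambda}(\hat{e}_{kj})p_i-\delta_{ki}p_j+\delta_{ij}p_k\bigr)\\
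&=-\hat{w}_{\lambda}\,p_j^{\ast}p_i-p_i^{\ast}p_j+d_{\lambda}\delta_{ij}.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:3-2}
Let $\varepsilon_q$ be $0$ for even $q$ and $1$ for odd $q$. Then, for $q\ge1$,
\begin{equation}
(B^q)^t-(-B)^q=\sum_{r=0}^{q-1}\pi_{\rho}(\hat{c}_{q-1-r})(-B)^r-\varepsilon_qB^{q-1}. \label{eqn:3-4}
\end{equation}
\end{prop}
\begin{proof}
Multiply \eqref{eqn:3-3} on the right by $\sum_{r=0}^{q-1}\hat{w}_{\lambda}^{q-1-r}(-B)^r$. Since $\Pi_{\lambda}B=\hat{w}_{\lambda}\Pi_{\lambda}$, the result is
\[
\Pi_{\lambda}^t\bigl(\hat{w}_{\lambda}^q-(-B)^q\bigr)=\sum_{r=0}^{q-1}d_{\lambda}\hat{w}_{\lambda}^{q-1-r}(-B)^r-\varepsilon_q\hat{w}_{\lambda}^{q-1}\Pi_{\lambda}.
\]
Now sum over $\lambda$, using $\sum\hat{w}_{\lambda}^q\Pi_{\lambda}^t=(B^q)^t$, $\sum\Pi_{\lambda}^t=\id$ and \eqref{eqn:3-2}.
\end{proof}

We need only even $q$ below. For general $q$ we obtain Homma's universal Bochner-Weitzenb\"ock formula \cite[Theorem 3.4]{H}.
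\begin{cor}
In the enveloping algebra of $\so(n,\C)$,
\[
\hat{e}^q_{ij}=(-1)^q\hat{e}^q_{ji}-\varepsilon_q\hat{e}^{q-1}_{ji}+\sum_{r=0}^{q-1}(-1)^r\hat{c}_{q-1-r}\hat{e}^r_{ji}.
\]
\end{cor}
\begin{proof}
By \eqref{eqn:3-4} this holds in every $V_{\rho}$, hence in every finite dimensional module. An element of the enveloping algebra which annihilates all finite dimensional modules is zero \cite[Theorem 2.5.7]{D}.
\end{proof}

In even dimensions there is one more operator to consider.
\begin{lem}\label{lem:3-4}
Let $n=2m$ and $P:=(\pi_{\rho}\otimes\pi_{\mu_1})(\pf)=\sum_{\lambda}\pi_{\lambda}(\pf)\Pi_{\lambda}$. Then $P_{ij}=\pi_{\rho}(\pf_{ij})$, and hence $P^t=2\pi_{\rho}(\pf)-P$. In the exceptional case $P$ is skew, and
\begin{equation}
P=\pi_{\lambda_+}(\pf)(\Pi_{\lambda_+}-\Pi_{\lambda_-}),\qquad\pi_{\lambda_+}(\pf)\ne0. \label{eqn:3-5}
\end{equation}
\end{lem}
\begin{proof}
On $\C^n$, a product of two $e_{ab}$ with disjoint indices is zero. So when a monomial of $\pf$ acts on $V_{\rho}\otimes\C^n$, at most one of its factors acts on $\C^n$. For $i<j$ the monomials of $\pf$ containing $e_{ij}$ add up to $-\pf_{ij}e_{ij}$. Thus
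\[
P=\pi_{\rho}(\pf)\otimes\id-\sum_{i<j}\pi_{\rho}(\pf_{ij})\otimes e_{ij},
\]
whose entries are as stated. In the exceptional case, (c) shows that $\pf$ takes opposite nonzero values on $V_{\lambda_{\pm}}$, and vanishes on $V_{\rho}$ and on the other $V_{\lambda}$.
\end{proof}

\section{Gradients and curvature endomorphisms}\label{sec:4}
Let $\nabla$ be the covariant derivative on $\mathbf{S}_{\rho}$ induced by the Levi-Civita connection, and let $(e_i)$ now denote a local oriented orthonormal frame. We identify $T^{\ast}(M)$ with $T(M)$. Every invariant endomorphism $F$ of $V_{\rho}\otimes\C^n$ acts as a parallel endomorphism of $\mathbf{S}_{\rho}\otimes T_{\C}(M)$, and the gradients are $D^{\rho}_{\lambda}:=\Pi_{\lambda}\circ\nabla$. With $\nabla^2_{X,Y}:=\nabla_X\nabla_Y-\nabla_{\nabla_XY}$ and $R_{ijkl}:=g(R(e_i,e_j)e_k,e_l)$, the curvature of $\mathbf{S}_{\rho}$ is
\[
R_{\rho}(e_i,e_j)=\nabla^2_{e_i,e_j}-\nabla^2_{e_j,e_i}=\frac12\sum_{k,l}R_{ijkl}\pi_{\rho}(e_{kl}).
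\]
To an invariant $F$ we attach a differential operator and a curvature endomorphism,
\[
L(F):=\nabla^{\ast}F\nabla=-\sum_{i,j}F_{ij}\nabla^2_{e_i,e_j},\qquad \mathcal{R}(F):=\sum_{i,j}F_{ij}R_{\rho}(e_i,e_j).
\]
The curvature endomorphisms of \cite{H} are
\begin{align*}
\hat{R}^q_{\rho}&:=\sum_{i,j}\pi_{\rho}(\hat{e}^q_{ij})R_{\rho}(e_i,e_j)=\mathcal{R}(B^q),\\
R^{\pf}_{\rho}&:=\sum_{i,j}\pi_{\rho}(\pf_{ij})R_{\rho}(e_i,e_j)=\mathcal{R}(P).
\end{align*}

\begin{lem}[cf. \cite{SeW}]\label{lem:4-1}
For $F=\sum_{\lambda}b_{\lambda}\Pi_{\lambda}$ we have
\begin{equation}
L(F)=\sum_{\lambda}b_{\lambda}(D^{\rho}_{\lambda})^{\ast}D^{\rho}_{\lambda},\qquad L(F^t-F)=\mathcal{R}(F). \label{eqn:4-1}
\end{equation}
The operator $L(F)$ is a bundle endomorphism if and only if $F$ is skew.
\end{lem}
\begin{proof}
The first equation holds because $\Pi_{\lambda}^{\ast}\Pi_{\lambda}=\Pi_{\lambda}$. The second follows from the definitions by exchanging $i$ and $j$ in $L(F^t)$. If $F$ is skew, it gives $L(F)=-\frac12\mathcal{R}(F)$. Conversely, if $L(F)$ has order zero, then its symbol $\sum F_{ij}\xi_i\xi_j$ vanishes for all $\xi\in\R^n$, so $F$ is skew.
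\end{proof}

\begin{lem}\label{lem:4-2}
Let $W$ be the conformal Weyl tensor. In the exceptional case,
\[
R^{\pf}_{\rho}=\frac12\sum_{i,j,k,l}W_{ijkl}\pi_{\rho}(\pf_{ij}e_{kl}).
\]
\end{lem}
\begin{proof}
There is a symmetric tensor $A$ such that
\[
R_{ijkl}=W_{ijkl}+A_{ik}\delta_{jl}+A_{jl}\delta_{ik}-A_{il}\delta_{jk}-A_{jk}\delta_{il}.
\]
It contributes $\sum_k(A_{ik}\pi_{\rho}(e_{kj})-A_{jk}\pi_{\rho}(e_{ki}))$ to $R_{\rho}(e_i,e_j)$. By \eqref{eqn:3-5} and Lemma \ref{lem:2-1} we have $PB=P/2$, that is, $\sum_jP_{ij}\pi_{\rho}(e_{jk})=(1-m)P_{ik}$. Since $P$ is skew, the contribution of $A$ to $\mathcal{R}(P)$ is
\[
-2\sum_{i,j,k}A_{ik}P_{ij}\pi_{\rho}(e_{jk})=2(m-1)\sum_{i,k}A_{ik}P_{ik}=0.\qedhere
\]
\end{proof}

\section{Bochner-Weitzenb\"ock formulas}\label{sec:5}
We can now read off Homma's formulas.
\begin{thm}[Homma]\label{thm:5-1}
The gradients on $\mathbf{S}_{\rho}$ satisfy
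\begin{gather}
\sum_{\lambda}(D^{\rho}_{\lambda})^{\ast}D^{\rho}_{\lambda}=\nabla^{\ast}\nabla, \label{eqn:5-1}\\
\sum_{\lambda}\Bigl\{\sum_{r=0}^{2q-1}\pi_{\rho}(\hat{c}_{2q-1-r})(-\hat{w}_{\lambda})^r\Bigr\}(D^{\rho}_{\lambda})^{\ast}D^{\rho}_{\lambda}=\hat{R}^{2q}_{\rho}\qquad(q\ge1). \label{eqn:5-2}
\end{gather}
For even $n$,
\begin{equation}
\sum_{\lambda}2\bigl(\pi_{\rho}(\pf)-\pi_{\lambda}(\pf)\bigr)(D^{\rho}_{\lambda})^{\ast}D^{\rho}_{\lambda}=R^{\pf}_{\rho}, \label{eqn:5-3}
\end{equation}
and in the exceptional case this reads
\begin{equation}
(D^{\rho}_{\lambda_+})^{\ast}D^{\rho}_{\lambda_+}-(D^{\rho}_{\lambda_-})^{\ast}D^{\rho}_{\lambda_-}=-\frac{1}{4\pi_{\lambda_+}(\pf)}\sum_{i,j,k,l}W_{ijkl}\pi_{\rho}(\pf_{ij}e_{kl}). \label{eqn:5-4}
\end{equation}
\end{thm}
\begin{proof}
We use \eqref{eqn:4-1}. Equation \eqref{eqn:5-1} is $L(\id)=\nabla^{\ast}\nabla$. Equations \eqref{eqn:5-2} and \eqref{eqn:5-3} are $L(F^t-F)=\mathcal{R}(F)$ for $F=B^{2q}$ and $F=P$, where $F^t-F$ is given by Proposition \ref{prop:3-2} and Lemma \ref{lem:3-4}. In the exceptional case $P^t-P=-2P$, and \eqref{eqn:5-4} follows from \eqref{eqn:3-5} and Lemma \ref{lem:4-2}.
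\end{proof}

Let $N'$ be the number of distinct eigenvalues of $B$. By Lemma \ref{lem:2-1}, it is $N-1$ in the exceptional case and $N$ otherwise.
\begin{thm}[Branson, Homma]\label{thm:5-2}
Every Bochner-Weitzenb\"ock formula \eqref{eqn:1-1} is a linear combination of \eqref{eqn:5-2} and \eqref{eqn:5-3}. More precisely, the coefficient vectors of \eqref{eqn:5-2} for $1\le q\le[N'/2]$, together with that of \eqref{eqn:5-4} in the exceptional case, are a basis of the space of all possible $(b_{\lambda})$. This space has dimension $[N/2]$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:4-1}, we must find the skew elements in the real span $\mathcal{A}$ of the $\Pi_{\lambda}$. Put
\[
G_{2q}:=(B^{2q})^t+B^{2q}\quad(q\ge0),\qquad G_{2q-1}:=(B^{2q})^t-B^{2q}\quad(q\ge1).
\]
Then $G_k^t=(-1)^kG_k$, and $L(G_{2q-1})$ is the left side of \eqref{eqn:5-2}. By \eqref{eqn:3-4}, $G_k$ is given by a real polynomial in $B$ of degree exactly $k$: the leading coefficient is $2$ for even $k$, and $-\hat{c}_0=-n$ for odd $k$. The minimal polynomial of $B$ has degree $N'$, so $G_0,\dots,G_{N'-1}$ is a basis of $\R[B]$.

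Outside the exceptional case $\R[B]=\mathcal{A}$. In the exceptional case $\R[B]$ is the hyperplane $b_{\lambda_+}=b_{\lambda_-}$ of $\mathcal{A}$, and we complete the basis by $\Pi_{\lambda_+}-\Pi_{\lambda_-}$, which is skew by Lemma \ref{lem:3-4}. In both cases we have a basis of $\mathcal{A}$ consisting of symmetric and skew elements, so its skew members are a basis of the skew part of $\mathcal{A}$. They are the ones listed in the theorem. Their number is $[N/2]$ in the first case. In the second it is $[(N-1)/2]+1=N/2$, because $N$ is even.
\end{proof}

\section{Examples}\label{sec:6}
\begin{ex}[the first formula]
We have $\hat{c}_1=n(n-1)/2$, so $G_1=-n(B-\frac{n-1}{2})$. The skew matrix $B-\frac{n-1}{2}$ has entries $\pi_{\rho}(e_{ij})$, and its eigenvalues are the usual conformal weights $w_{\lambda}=\hat{w}_{\lambda}-\frac{n-1}{2}$. Hence the case $q=1$ of \eqref{eqn:5-2} is Gauduchon's formula \cite{G},
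\[
\sum_{\lambda}w_{\lambda}(D^{\rho}_{\lambda})^{\ast}D^{\rho}_{\lambda}=-\frac12\sum_{i,j}\pi_{\rho}(e_{ij})R_{\rho}(e_i,e_j).
\]
By Theorem \ref{thm:5-2}, it is the only formula up to a factor when $N$ is $2$ or $3$.
\end{ex}

\begin{ex}[one formula for each gradient]
By Schur's lemma, $\Pi_{\lambda}^t$ is a scalar on each summand $V_{\nu}$. For $\nu\ne\lambda$, Lemma \ref{lem:3-1} shows that $\hat{w}_{\lambda}+\hat{w}_{\nu}\ne0$ and that this scalar is $d_{\lambda}/(\hat{w}_{\lambda}+\hat{w}_{\nu})$. The scalar on $V_{\lambda}$ is then fixed by $\sum_{\nu}\Pi_{\nu}^t=\id$. So \eqref{eqn:4-1} with $F=\Pi_{\lambda}$ becomes
\[
\sum_{\nu\ne\lambda}\frac{d_{\lambda}(D^{\rho}_{\nu})^{\ast}D^{\rho}_{\nu}-d_{\nu}(D^{\rho}_{\lambda})^{\ast}D^{\rho}_{\lambda}}{\hat{w}_{\lambda}+\hat{w}_{\nu}}=\mathcal{R}(\Pi_{\lambda}).
\]
Here $d_{\lambda}=\dim V_{\lambda}/\dim V_{\rho}$, as the trace of $\Pi_{\lambda}$ shows. Multiplying by $\hat{w}_{\lambda}^{2q}$ or by $\pi_{\lambda}(\pf)$ and summing over $\lambda$, we return to \eqref{eqn:5-2} and \eqref{eqn:5-3}.
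\end{ex}

\end{document}
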